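# The Optimal Upper Bound for the Size of Quadratic Siegel Disks.

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\alpha$ irrational, let $r(\alpha)$ be the conformal radius of the Siegel disk of $P_\alpha:z\mapsto e^{2i\pi\alpha}z+z^2$, with $r(\alpha)=0$ if there is no such disk. Let $B$ be the Bruno series and $\Phi$ Yoccoz's variant of it. Buff and Chéritat proved that $B+\log r<16$, and later that $\Phi+\log r$ extends continuously to $\mathbb R$. We determine the maximum of this extension. For every Bruno number,
$$r(\alpha)<2\pi\, e^{-\Phi(\alpha)},$$
and the constant $2\pi$ is optimal. In particular, $16$ can be replaced by $4.76$.

## 1. Introduction.

Let $\alpha$ be irrational and let $Q_n$ be the denominators of its continued fraction approximants. Extending Siegel's theorem [Si], Bruno [Br] showed that $P_\alpha$ is linearizable at $0$ when
$$B(\alpha)=\sum_{n\ge0}\frac{\log Q_{n+1}}{Q_n}<\infty .$$
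Yoccoz [Y] proved the converse, and bounded $B+\log r$ from below. Buff and Chéritat [BC1] bounded it from above by $16$.

Finer statements use the following two functions, which differ from $B$ by bounded amounts. We write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $\{x\}$ for the fractional part.

**Definition 1.** Set $\alpha_0=\|\alpha\|$, $\alpha_{n+1}=\|1/\alpha_n\|$, $\beta_{-1}=1$, $\beta_n=\alpha_0\cdots\alpha_n$ and
$$\widetilde\Phi(\alpha)=\sum_{n\ge0}\beta_{n-1}\log\frac1{\alpha_n}.$$
The function $\Phi$ is defined in the same way, with $\{\cdot\}$ in place of $\|\cdot\|$.

Buff and Chéritat [BC2] proved that $\Phi+\log r$ extends to a continuous function $\Upsilon$ on $\mathbb R$, with $\Upsilon(0)=\log2\pi$. Their computer plots suggest that this is its largest value. Cheraghi and Chéritat [CC] proved that $\Upsilon$ is $1/2$-Hölder on numbers of high type. Recently, Bruno's condition was shown to be necessary for all polynomials by Dudko, Luo and Zhang [DLZ], and for all rational maps by Geyer [Ge]. To our knowledge, the explicit constant $16$ has not been improved. We prove the sharp bound.

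**Theorem 1.** *If $\alpha$ is irrational and $r(\alpha)>0$, then*
$$\widetilde\Phi(\alpha)+\log r(\alpha)\le\log2\pi-\frac{\|\alpha\|}{100}.$$

On Bruno numbers, $\Phi\le\widetilde\Phi$ and $B<\Phi+2.92$ (see the appendix). Since $\Upsilon(0)=\log 2\pi$, we get the following.

**Corollary 1.** *The maximum of $\Upsilon$ is $\log2\pi$, and it is attained only at the integers. On Bruno numbers, both $\Phi+\log r$ and $\widetilde\Phi+\log r$ have supremum $\log2\pi$, and $B+\log r<4.76$.*

The constant $4.76$ is not claimed to be optimal.

Our proof takes place in the dynamical plane of a single polynomial. The separation of good and bad approximants follows [BC1]. Weighted averages of iterates, approximate conjugacies, and the fact that a $q$-th iterate has only $O(q)$ critical values are used by Geyer [Ge], and our Lemma 1 is a variant of his Lemma 2.1. Section 5 is in the spirit of Jenkins's method [J] and of the use of quadratic differentials by Epstein [E] and by Buff and Epstein [BE]. The main new ingredient is Proposition 2.

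**Remark.** Sections 6 and 7 use some numerical inequalities between explicit functions of one real variable. They were evaluated by hand, and we give the formulas needed to check them.

## 2. Sketch of the proof.

By symmetry, we may assume $0<\alpha<1/2$. We write $P=P_\alpha$, $\theta=2\pi\alpha$ and $\lambda=e^{i\theta}$. The critical point is $c=-\lambda/2$, and $v_j=P^j(c)$. The conformal radius at $0$ is denoted by $\operatorname{rad}$.

**Step 1.** Let $q_n$ be the denominators of the nearest integer continued fraction of $\alpha$ (see the appendix). For $n\ge1$, set $a_n=1/\alpha_n\ge2$ and $m_n=\alpha/\beta_{n-1}$. Thus $m_1=1$ and $m_{n+1}=a_nm_n$.

**Definition 2.** An index $n\ge1$ is *good* if $a_n\ge84\,m_n^{1/10}$. We call $N$ *admissible* if $N=\infty$, or if $N=q_n$ with $n$ good.

**Definition 3.** A *univalence domain of order $N$* is a simply connected domain containing $0$ on which $P^N$ is injective. For $N=\infty$, the term means the Siegel disk. We let $R_N$ be the supremum of the conformal radii of these domains. Thus $R_N\ge R_\infty=r(\alpha)$.

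**Step 2.** If $n$ is good, then $P^{q_n}$ is close to the identity on a disk almost as large as any univalence domain of higher admissible order.

**Proposition 1.** *Let $n$ be good, $q=q_n$, $a=a_n$ and $\kappa=2.08\pi/(a-1)$. Let $N>q$ be admissible and let $S$ be a univalence domain of order $N$. There is a closed analytic Jordan disk $D$ around $0$ such that*
$$\log\operatorname{rad}D=\log\operatorname{rad}S-\frac{12}N-\frac1q,$$
*$P^q$ has no critical point in $D$, and $P^q|_D$ extends to a $(1+\kappa)$-quasiconformal homeomorphism of $\mathbb C$.*

This is proved in Sections 3 and 4.

**Step 3.** Such a disk forces $R_q$ to be large.

**Proposition 2 (Key inequality).** *Let $D$ be a closed analytic Jordan disk around $0$ which contains no critical point of $P^q$. Assume that $P^q|_D$ extends to a $(1+\kappa)$-quasiconformal homeomorphism of $\mathbb C$, with $0<\kappa<1$. Then*
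$$\log R_q\ge\log\operatorname{rad}D+\frac1q\Big(1+\log\frac{1-\kappa}{\pi^2\kappa}\Big).$$

This is proved in Section 5.

**Step 4.** In the setting of Proposition 1, we have $a\ge84$, $N\ge(a-\frac32)q$ and $1/q\ge\beta_{n-1}(1-1/a)$. The two propositions therefore give
$$\log\frac{R_q}{R_N}\ge\frac{\log(a-1)-4.249-0.146}{q}\ge\frac{\log a-4.41}{q}\ge\beta_{n-1}\log\frac a{84}.\tag{1}$$
Set $l_n=\log\min(a_n,84m_n^{1/10})$ and $L_n=\sum_{j\ge n}l_jm_n/m_j$. Summing (1) over consecutive good indices, we obtain
$$\widetilde\Phi(\alpha)+\log r(\alpha)\le\log(R_N/\alpha)+\alpha L_1,\tag{2}$$
where $N$ is the smallest admissible number. If we leave out the index $1$, we obtain instead
$$\widetilde\Phi(\alpha)+\log r(\alpha)\le\log(R_N/\alpha)+\alpha\,(\log a_1+L_2/a_1),\tag{3}$$
where $N$ is the smallest admissible number greater than $q_1$.

**Proposition 3.** *We have $L_n\le4.49+\frac1{10}\log m_n$.*

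**Proof.** We have $L_n=l_n+L_{n+1}/a_n$. By backward induction on truncated sums, it suffices to check that for $x\ge0$ and $a\ge2$,
$$\log\min(a,84e^x)+\frac{4.49+x+0.1\log a}{a}\le4.49+x .$$
The left side is convex in $\log a$ for $a\le84e^x$, and decreasing afterwards. The inequality holds for $a=2$. It holds for $a=84e^x$ because $\log84+(4.934+1.1x)/(84e^x)<4.49$. ∎

**Step 5.** It remains to bound the first radius.

**Proposition 4.** *Let $N$ be admissible.*

(a) *If $\theta\le1.4$, then $R_N\le2\pi\alpha\,e^{-4.5\alpha}$.*

(b) *In all cases, $R_N\le0.573$.*

(c) *If $\theta\ge1.4$, $a_1\ge20$ and $N>q_1$, then $R_N^{\,q_1}\le1.001\,\theta/a_1$.*

This is proved in Sections 6 and 7.

If $\theta\le1.4$, Theorem 1 follows from (2), Proposition 3 and (a).

If $\theta\ge1.4$ and $a_1\le20$, then by (b) the right side of (3) is at most $\log(0.573/\alpha)+3.24\alpha<1.76$.

If $\theta\ge1.4$ and $a_1\ge20$, then $q_1\in\{2,3,4\}$ and $|1/\alpha-q_1|=1/a_1$. By (c), the right side of (3) is at most
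$$\frac{\log(1.001\,\theta)}{q_1}+\log\frac1\alpha+\frac{\alpha\log a_1}{q_1a_1}+0.24\,\alpha<1.6 .$$
Since $\log2\pi>1.83$, this proves Theorem 1.

## 3. Averaging the iterates.

Let $N$ be admissible, let $S$ be a univalence domain of order $N$, and set $R=\operatorname{rad}S$. Let $\phi:(\mathbb D,0)\to(S,0)$ be the Riemann map with $\phi'(0)=R$. The maps
$$\phi_j(\zeta)=P^j\circ\phi(\lambda^{-j}\zeta),\qquad0\le j\le N,$$
are univalent. For $j<N$, the image of $\phi_j$ is disjoint from its image under $z\mapsto2c-z$. For $j\ge1$, it omits $v_1$.

Let $h(\zeta)=R\zeta+\cdots$ be the formal solution of $P\circ h(\zeta)=h(\lambda\zeta)$. If $N=\infty$, every $\phi_j$ equals $h$. No averaging is then needed: in what follows one takes $\hat h=h$, and the errors $\varepsilon_k$ of Section 4 vanish. So we assume $N$ finite.

Give weight $m$ to the Taylor coefficient of $\zeta^{m+1}$, and set $\mu=1.001$.

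**Lemma 1.** *There are $w_0,\dots,w_{N-1}\in\mathbb C$ with $\sum w_j=1$ and $\sum|w_j|\le\mu$ such that*
$$\Lambda(h)=\sum w_j\Lambda(\phi_j)=\sum w_j\Lambda(\phi_{j+1})$$
*for every polynomial $\Lambda$ in the Taylor coefficients whose monomials have weight less than $N$.*

**Proof.** Write $N\alpha\equiv\epsilon \pmod 1$ with $|\epsilon|\le1/(83N)$. For $0<k<N$, we have $\|k\alpha\|\ge1/N-|\epsilon|>|\epsilon|$. By the Gauss binomial formula, the ratios of consecutive coefficients of $\prod_{m=1}^{N-1}(z-\lambda^m)$ are
$$\frac{\lambda^N-\lambda^k}{1-\lambda^k}=e^{i\pi\epsilon}\,\frac{\sin\pi(k\alpha-\epsilon)}{\sin\pi k\alpha}\in e^{i\pi\epsilon}\mathbb R_+ .$$
So these coefficients lie in a sector of angle $\pi/83$. Conjugate them and divide by their sum. This gives numbers $w_j$ with $\sum|w_j|\le1/\cos(\pi/166)<\mu$ and $\sum w_j\lambda^{-jm}=0$ for $0<m<N$.

Write formally $\phi=h\circ g$ and set $g_t(\zeta)=g(t\zeta)/t$. Then $\Lambda(h\circ g_t)$ is a polynomial in $t$ of degree less than $N$. It equals $\Lambda(h)$ at $t=0$ and $\Lambda(\phi_j)$ at $t=\lambda^{-j}$. □

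Define $\hat h:\mathbb D\to\mathbb C$ by $\hat h(0)=0$ and $\log\hat h'=\sum w_j\log\phi_j'$. By Lemma 1 and Bieberbach's inequality,
$$\hat h=h+O(\zeta^{N+1}),\qquad\Big|\frac{\hat h''}{\hat h'}-\frac{2\bar\zeta}{1-|\zeta|^2}\Big|\le\frac{4\mu}{1-|\zeta|^2}.\tag{4}$$

**Lemma 2.** *If $N\ge160$, then $P\circ\hat h$ is injective on a neighborhood of $\{|\zeta|\le e^{-12/N}\}$.*

**Proof.** Assume that the radius of injectivity is $\rho=e^{-T/N}$ with $T\ge12$. Then $\hat h(\zeta_1)=\iota\circ\hat h(\zeta_2)$ for some $\zeta_1,\zeta_2$ of modulus $\rho$. Here either $\iota(z)=2c-z$, or $\iota$ is the identity and $\zeta_1\ne\zeta_2$. We may assume $|\hat h'(\zeta_1)|\ge|\hat h'(\zeta_2)|$.

Set $\rho'=e^{-3/N}$. If $\iota$ is the identity, then $|\zeta_1-\zeta_2|\ge\rho(1-\rho')/\rho'$. Indeed, $\arg\hat h'$ would otherwise vary by less than $1$ on $[\zeta_1,\zeta_2]$, by (4).

For $z\in\mathbb D$, put $\zeta=z\zeta_1/\rho$, $\xi=z\zeta_2/\rho$ and
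$$A(z)=\sum_j\frac{w_j\,\phi_j'(\zeta)}{\phi_j(\zeta)-\iota\circ\phi_j(\xi)},\qquad E(z)=\hat h'(\zeta)-A(z)\big(\hat h(\zeta)-\iota\circ\hat h(\xi)\big).$$
The function $E$ is holomorphic and $E(\rho)=\hat h'(\zeta_1)$. By Lemma 1, $E=O(z^N)$.

Let $|z|=\rho'$. Koebe's one-quarter theorem on $B(\zeta,1-\rho')$ gives $|A(z)|\le4\mu/(1-\rho')$. Let $d$ be the hyperbolic distance from $z$ to $\rho$, and let $M=(1-\rho^2)|\hat h'(\zeta_1)|$. By (4), $\log\big((1-|\zeta|^2)|\hat h'|\big)$ is $2\mu$-Lipschitz for the hyperbolic metric. Hence
$$|\hat h'(\zeta)|\le\frac{Me^{2\mu d}}{1-\rho'^2},\qquad|\hat h(\zeta)-\iota\circ\hat h(\xi)|\le\frac{Me^{2\mu d}}{2\mu},\qquad|E(z)|\le\frac{5Me^{2\mu d}}{1-\rho'^2}.$$
Moreover, $e^d\le4|1-\rho z|^2/\big((1-\rho^2)(1-\rho'^2)\big)$.

Apply the maximum principle to $E(z)z^{-N}(1-\rho z)^{-4\mu}$ and evaluate at $\rho$. Since $(1-\rho^2)/(1-\rho'^2)\le T/3$, we get $e^{T-3}\le81(T/3)^{3.002}$. This is false for $T\ge12$. □

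## 4. Proof of Proposition 1.

Set $H(x)=\hat h(e^{-12/N-x})$ for $\operatorname{Re}x\ge0$. For $0\le k\le q$ and $\operatorname{Re}x$ large, (4) gives
$$P^k\circ H=H\circ f_k,\qquad f_k(x)=x-ik\theta+\varepsilon_k(x),$$
where $\varepsilon_k=O(e^{-Nx})$ is $2i\pi$-periodic.

Set $\eta=1/(2q)$, so that $N\eta\ge41a/84$. Let $\eta_*\ge\eta$ be the smallest number such that all the $\varepsilon_k$ extend to $\operatorname{Re}x>\eta_*$ with $|\varepsilon_k'|\le1/10$. On that half-plane, $|\varepsilon_k|\le1/(10N)$ by Schwarz's lemma. We claim that $\eta_*=\eta$.

Let $F=\log(P'\circ H)$. Since $e^{2F}=4(P\circ H-v_1)$, Lemma 2 shows that $2F$ is injective modulo $2i\pi$. Koebe's theorem gives $|F'(x)|\le1/\operatorname{Re}x$.

We also have $e^F=(H'\circ f_1)f_1'/H'$. By (4), this yields $|\operatorname{Re}F|\le1.2$ for $\operatorname{Re}x>\max(\eta_*,20\alpha)$. Consequently, the oscillation of $\operatorname{Re}F$ on $\operatorname{Re}x>\eta_*-0.6\eta$ is at most
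$$\Omega=2.4+2\log(100q\alpha)\le11.7+20\log(a/84).$$
Here we used $q\alpha\le1.013\,m_n$ and the fact that $n$ is good. So the integral of $|F'|^2$ over one period of this half-plane is at most $\pi\Omega$.

Let $\operatorname{Re}x>\eta_*$. The disks $B(f_j(x),\eta/2)$, $j<q$, are disjoint modulo $2i\pi$. The mean value inequality gives $\sum_{j<q}|F'(f_j(x))|^2\le4\Omega/\eta^2$. The Schwarzian derivatives satisfy
$$\mathcal Sf_k=\mathcal SH-(\mathcal SH\circ f_k)f_k'^2-\frac32\sum_{j<k}(F'\circ f_j)^2f_j'^2 .$$
By the Kraus–Nehari inequality, $|\mathcal SH(x)|\le\frac12+\frac32(\operatorname{Re}x)^{-2}$. Therefore
$$|\mathcal Sf_k|\le\frac{3.43+7.26\,\Omega}{\eta^2}\le\frac{89(a/84)^2}{\eta^2}\le0.053N^2 .$$

Schwarz's lemma improves this bound by the factor $e^{-N(\operatorname{Re}x-\eta_*)}$. Now integrate the equation $y'=\mathcal Sf_k+y^2/2$ for $y=f_k''/f_k'$, horizontally from $+\infty$. We get $|y|\le0.06Ne^{-N(\operatorname{Re}x-\eta_*)}$, whence $|\varepsilon_k'|<0.07$. So the $f_k$ extend to a larger half-plane, with $|\varepsilon_k'|\le1/10$. This proves the claim.

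Let $D=H(\{\operatorname{Re}x\ge1/q\})\cup\{0\}$. Write $q\alpha\equiv\epsilon\pmod1$ with $|\epsilon|=\beta_n$, and consider
$$x\mapsto x-2i\pi\epsilon\min(q\operatorname{Re}x,1)+\chi(\operatorname{Re}x)\,\varepsilon_q(x).$$
Here $\chi$ increases linearly from $0$ to $1$ on $[3/(4q),1/q]$, and is constant on either side. This map is conformal for $\operatorname{Re}x>1/q$. Elsewhere, its differential is within $e^{-a/5}$ of a shear of slope $2\pi q\beta_n\le2\pi/(a-1)$. So it is a $(1+\kappa)$-quasiconformal homeomorphism of the half-plane. Transport it by $H$ and extend it by the identity. The resulting map equals $P^q$ on $D$. ∎

## 5. Extremal trees.

This section proves Proposition 2. We use the classical solution of Chebotarev's problem ([Go, Ch. IV, §4], [St, §23]).

*Let $Y\subset\mathbb C^*$ be finite and nonempty. Among the simply connected domains with $0\in W\subset\mathbb C\setminus Y$, exactly one has maximal conformal radius. Its complement in $\widehat{\mathbb C}$ is a finite tree of analytic arcs, with endpoints in $Y\cup\{\infty\}$. If $\omega:(W,0)\to(\mathbb D,0)$ is conformal, then $Q=(d\omega/\omega)^2$ extends to a rational quadratic differential. Its poles other than $0$ are simple and lie in $Y\cup\{\infty\}$.*

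We call this domain $W(Y)$ and write $\mathcal H(Y)=\log\operatorname{rad}W(Y)$. By uniqueness and normality, its Riemann map depends continuously on the points of $Y$. Since $Q$ is rational, the two sides of an edge correspond to arcs of $\partial\mathbb D$ which are glued isometrically.

We also use Dirichlet's principle in the following form. Suppose that $U$ vanishes on $\partial W$, that $U=\log(\rho/|z|)+O(z)$ at $0$, and that $\int_{|z|>\epsilon}|\nabla U|^2\le2\pi(\log(\rho/\epsilon)+\delta)+o(1)$. Then $\log\operatorname{rad}W\ge\log\rho-\delta$.

### 5.1. A tree that can be pulled back.

**Lemma 3.** *There are $x_1,\dots,x_q\in\partial D$ such that the inverse branch of $P^q$ fixing $0$ extends to $W=W(\{P^q(x_1),\dots,P^q(x_q)\})$.*

**Proof.** For $\mathbf x\in(\partial D)^q$, let $W_j$ be the component of $P^{-j}(W)$ containing $0$. It is simply connected. The set $\mathcal U_j=\{\mathbf x: c\in W_j\}$ is open.

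The point $p=P^{q-j}(x_j)$ is not in $W_j$. So $\log(1-z/p)$ has a branch on $W_j$ which vanishes at $0$. Evaluating it at $c$, we get a continuous logarithm of $1-c/p$ on $\mathcal U_j$.

When $x_j$ goes around $\partial D$, the point $p$ winds once around $0$ and does not wind around $c$. Hence the $j$-th generator of $H^1((\partial D)^q)$ vanishes on $\mathcal U_j$.

The cup product of the $q$ generators is not zero, so $\mathcal U_1,\dots,\mathcal U_q$ do not cover the torus. For $\mathbf x$ outside their union, each map $P:W_j\to W_{j-1}$ is univalent. □

Fix such points. Set $X=\{x_1,\dots,x_q\}$, $Y=P^q(X)$ and $T=\widehat{\mathbb C}\setminus W$. Let $G:W\to\mathbb C$ be the inverse branch. Let $T'$ consist of $\infty$ and of the points of $T$ near which $G$ has no holomorphic extension. Then $G$ extends to $W'=\mathbb C\setminus T'$.

A polynomial which is injective on a Jordan curve is injective inside it. Hence $W'$ is simply connected, $T'$ is a subtree not reduced to a point, and
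$$R_q\ge\operatorname{rad}G(W')=\operatorname{rad}W'.$$
Every finite endpoint of $T'$ is one of the critical values $v_1,\dots,v_q$ of $P^q$. We mark the following points of $T'$:

1. the points $v_j$, $j\le q$, that lie on $T'$, where a point $v_j\in W$ is first replaced by the endpoint of the $\omega$-radius through it;
2. for each point of $Y$, the nearest point of $T'$ along $T$;
3. the branch points of $T'$.

Each finite endpoint of $T'$ is of both types 1 and 2, and there are fewer branch points than finite endpoints. So the marked points cut $T'$ into fewer than $2q$ open edges.

Their sides form at most $4q$ arcs of $\partial\mathbb D$, which we call *cut arcs*. Denote their lengths by $2\pi\ell_i$, and set $\ell=\sum\ell_i$. The union of the closed cut arcs has at most $q$ components, since every component of $T\setminus T'$ meets $Y$.

### 5.2. Two comparisons of conformal radii.

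**Lemma 4.** *We have $\mathcal H(X)-\mathcal H(Y)\ge\ell^2/(4q)$.*

**Proof.** Let $I$ be a cut arc and let $I^*$ be the other side of the same edge. The open sector of $W$ over $I^*$ contains no critical value. So $G$ continues across $I$ into this sector, as a branch different from $G$. The images of these continuations are disjoint from $G(W)$. They are pairwise disjoint, because the sectors are.

Thus $G\circ\omega^{-1}$ extends univalently to the union $\Sigma$ of $\mathbb D$ and of the infinite open sectors over the cut arcs. Its image avoids $P^{-q}(Y)$, which contains $X$. Hence $\mathcal H(X)\ge\mathcal H(Y)+\log\operatorname{rad}\Sigma$.

Let $\Sigma_i$ be the union of $\mathbb D$ and the $i$-th sector. Up to rotation, its Riemann map $f$ satisfies $\zeta f'/f=\sqrt{(1-\zeta)^2+4\ell_i^2\zeta}\,/(1-\zeta)$ and $|f(-1)|=1$. Therefore
$$\log\operatorname{rad}\Sigma_i=\int_0^1\Big(1-\sqrt{1-\frac{4\ell_i^2x}{(1+x)^2}}\Big)\frac{dx}x\ge\ell_i^2 .$$
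With Green functions extended by zero, $g_{\mathbb D}+\sum(g_{\Sigma_i}-g_{\mathbb D})$ is subharmonic on $\Sigma\setminus\{0\}$, so it is at most $g_\Sigma$. Hence $\log\operatorname{rad}\Sigma\ge\sum\ell_i^2\ge\ell^2/(4q)$. □

**Lemma 5.** *We have $\log\operatorname{rad}W'\ge\mathcal H(Y)+C$, where $C=-\frac2q\log\sin\frac{\pi\ell}2$.*

**Proof.** We may assume $\ell<1$. Define a function $d$ on $\partial\mathbb D$. Outside the cut arcs, $d$ is the $|Q|^{1/2}$-distance to $T'$ along $T$. On the union of the closed cut arcs, $d$ is minus the distance to the complement of that union. Then $|d'|=1$ almost everywhere, and almost every value is taken at most $2q$ times.

Set $s(\vartheta)=\frac14\operatorname{length}\{d\le d(\vartheta)\}$. This function is uniformly distributed in $[0,\pi/2]$, and $|s'|\le q/2$. It is at most $\pi\ell/2$ on the cut arcs, and it agrees on the two sides of $T\setminus T'$.

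Write $\omega=e^{-u+i\vartheta}$. The map $\Theta(z)=\arcsin\big(\sin z/\sin\frac{\pi\ell}2\big)$ is a conformal automorphism of the half-strip $\{0<\operatorname{Re}z<\pi/2,\ \operatorname{Im}z>0\}$. Put
$$U=\frac2q\operatorname{Im}\Theta\Big(s(\vartheta)+\frac{iqu}2\Big).$$
This function is continuous on $W'\setminus\{0\}$, vanishes on $T'$, and equals $u+C+O(e^{-qu})$ near $0$. Since $|\nabla U|\le|\Theta'|$ and $s$ is uniformly distributed, its Dirichlet integral over $\{u<M\}$ is at most $2\pi(M+C)+o(1)$. Dirichlet's principle concludes. □

### 5.3. Proof of Proposition 2.

Let $Q_X$ be the differential attached to $W(X)$, and set $E=\mathcal H(X)-\log\operatorname{rad}D$. In a Riemann coordinate $\zeta$ of $D$, we have $Q_X=\varphi(\zeta)\,d\zeta^2/\zeta^2$, with $\varphi$ holomorphic and $\varphi(0)=1$. The mean of $|\varphi|$ on circles is at least $1$. Hence $\int_{\mathbb C\setminus D}|Q_X|\le2\pi E$, and $E>0$.

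The quasiconformal extension of $P^q|_D$ sends $W(X)$ to a domain which avoids $Y$. Transporting the Green function by this map increases its Dirichlet integral by at most $2\pi\kappa E$. So $\mathcal H(Y)\ge\mathcal H(X)-\kappa E$.

By Lemma 4, $\ell^2\le4q\kappa E$. By Lemma 5,
$$\log R_q\ge\log\operatorname{rad}D+(1-\kappa)E+\frac1q\log\frac1{\pi^2q\kappa E}.$$
The right side is smallest when $(1-\kappa)qE=1$, and this gives the result. ∎

## 6. Coefficient estimates.

We now prove Proposition 4, except for part (a) when $\theta<0.32$. We keep the notation of Section 3.

In the coordinate $x=1+\lambda/z$, the polynomial becomes
$$x\mapsto x'=1+\bar\lambda\,(x-1)^2/x,$$
and $v_1$ becomes $1-4\bar\lambda$. With $Z=\lambda/(R\zeta)$, write $1+\lambda/h=Z+b+\sum_{j\ge1}\psi_jZ^{-j}$. Write its reciprocal as $\sum_{j\ge1}y_jZ^{-j}$. The functional equation gives
$$b=\frac32+\frac i2\cot\frac\theta2,\qquad\psi_j=\frac{y_j}{\lambda^{j+1}-1},\qquad y_1=1,\qquad y_{j+1}=-by_j-\sum_{i<j}\psi_iy_{j-i}.\tag{5}$$

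The area theorem and Lemma 1 give $|\psi_j|R^{j+1}\le\mu$ for $j+1<N$. Under the assumptions of (c), $y_{q_1-1}$ is one of $1$, $-b$ and $b^2-\psi_1$, and its modulus is at least $1$. Since $|\lambda^{q_1}-1|\le\theta/a_1$, this proves (c).

Next, set $V=1-4\bar\lambda-b=-\bar\lambda(b+2)$, so that $|V|^2=12+|1-\lambda|^{-2}$. Define $p_j=-\psi_j/V^{j+1}$ and
$$\sum_{k\ge1}\frac{f_k}kz^k=-\log\Big(1-z-\sum_{j\ge1}p_jz^{j+1}\Big).$$
The coefficient of $\zeta^k$ in $\log\frac{h}{R\zeta(1-h/v_1)}$ has modulus $|VR|^k|f_k|/k$.

De Branges [dB] proved that if $f$ is univalent on $\mathbb D$ and $\log(f/\zeta)=\sum_{k\ge1} c_k\zeta^k$, then
$$\sum_{k\le n}(n+1-k)\big(k|c_k|^2-4/k\big)\le0 .$$
Apply this to the maps $R^{-1}\phi_j/(1-\phi_j/v_1)$, $j\ge1$. By Lemma 1 and the triangle inequality,
$$\sum_{k=1}^n\frac{n+1-k}k\Big(|VR|^{2k}|f_k|^2-4.01\Big)\le0\qquad(n<N).\tag{6}$$
Since $f_1=1$ and $|V|\ge3.5$, the case $n=1$ proves (b).

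Assume now that $0.32\le\theta\le1.4$ and that $R>\theta e^{-4.5\alpha}$. Then
$$|VR|^2\ge(1+12.08\,\theta^2)\,e^{-9\theta/(2\pi)}.$$
Let $p_j^+$ be the bound for $|p_j|$ obtained by replacing every term in (5) by its modulus, except that $p_3^+=|p_3|$. Expanding the logarithm gives
$$|f_k|\ge\Big|1+k\!\!\sum_{j<\min(k,4)}\!\!p_j\Big|-k\!\sum_{4\le j<k}\!p_j^+-k\,[z^k]\sum_{m\ge2}\frac1m\Big(\frac{\sum_j p_j^+z^{j+1}}{1-z}\Big)^m,\tag{7}$$
where $[z^k]$ denotes the coefficient of $z^k$, and
$$p_1=\frac{i\lambda}{2(b+2)^2\sin\theta},\qquad p_2=\frac{i\lambda^{3/2}b}{2(b+2)^3\sin\frac{3\theta}2},\qquad p_3=\frac{i\lambda^2(b^2-\psi_1)}{2(b+2)^4\sin2\theta}.$$
The table gives the moduli and arguments, rounded.

| $\theta$ | $p_1$ | $p_2$ | $p_3$ | $p_4^+,p_5^+,\dots$ |
|---|---|---|---|---|
| 0.32 | .0728, 25.3° | .0365, 57.1° | .0224, 83.0° | .0173, .0138, .0117, .0104 |
| 0.34 | .0723, 29.9° | .0355, 62.7° | .0216, 89.3° | .0164, .0130, .0109, .0097 |
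| 0.38 | .0709, 38.6° | .0336, 72.9° | .0199, 101.0° | .0148, .0115, .0096 |
| 0.46 | .0670, 53.6° | .0297, 90.3° | .0170, 120.9° | .0122, .0093 |
| 0.60 | .0596, 74.8° | .0246, 114.3° | .0136, 148.2° | |
| 0.80 | .0511, 98.5° | .0203, 141.0° | .0114, 178.5° | |

From each row to the next, the listed arguments increase with $\theta$, while the moduli and majorants decrease. On $[0.8,1.4]$, we have $|p_1|\le0.0511$ and $|p_2|\le0.021$. Bounding real and imaginary parts from below in (7), we obtain the following lower bounds.

| range of $\theta$ | $\lvert VR\rvert^2$ | $\lvert f_2\rvert,\lvert f_3\rvert,\dots$ | $n$ |
|---|---|---|---|
| [0.32, 0.34] | 1.414 | 1.12, 1.24, 1.34, 1.32, 1.26, 1.16, 1.00 | 14 |
| [0.34, 0.38] | 1.472 | 1.11, 1.21, 1.27, 1.24, 1.18, 1.08, 0.90 | 10 |
| [0.38, 0.46] | 1.59 | 1.08, 1.13, 1.15, 1.10, 1.02, 0.91 | 8 |
| [0.46, 0.60] | 1.83 | 1.03, 1.03, 0.99, 0.92, 0.83 | 6 |
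| [0.60, 0.80] | 2.26 | 0.98, 0.89, 0.80 | 4 |
| [0.80, 1.40] | 2.77 | 0.89, 0.78 | 3 |

In every row, $n<q_1\le N$. Replace the unlisted $f_k$ by $0$. The left side of (6) then exceeds $3$, $4$, $2$, $3$, $0.9$ and $1$ respectively. This contradiction proves (a) for $\theta\ge0.32$.

## 7. The first turn of the critical orbit.

We now prove Proposition 4(a) for $\theta\le0.32$. Set
$$\sigma=1-\lambda,\qquad s=|\sigma|,\qquad\tau=2\tan\tfrac\theta2,\qquad\nu=\arctan\tau+\tfrac\tau2\log(1+\tau^2).$$
Then $s\le\theta\le\tau\le1.0087\,\theta$ and $\tau\le\nu\le1.018\,\tau$. Primes denote images under $P$, and an index $j$ denotes the value at $v_j$.

### 7.1. An almost linearizing coordinate.

With $x$ as in Section 6, set $\xi=x-\frac12$ and $u=1+i\tau\xi=2(1-\sigma x)/(1+\lambda)$. For $|u|>1$, put
$$\mathcal L=\log u+i\tau\log(1-1/u).$$
This is an explicit approximation to a perturbed Fatou coordinate. With $\vartheta=-\arg u$, we have $\mathcal L=y-it+\text{const}$, where
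$$y=\log|u|-\tau\arg(1-1/u),\qquad t=\vartheta-\nu-\tau\log|\xi/u|.\tag{8}$$

**Lemma 6.** *For $|\xi|\ge3$, we have $\mathcal L\circ P=\mathcal L-i\theta+e$, with*
$$|e|\le\theta\,\frac{|u|+1.3}{4|\xi|^3}\le0.0303\,\theta .$$

**Proof.** We have $u'=\bar\lambda u(1-\sigma/x)$ and $\lambda x\xi'=\xi^2-\frac{1+\sigma}2\xi+\frac{2-\sigma}4$. The roots $\xi_\pm$ of this quadratic have modulus less than $0.94$. Thus $e=-\sum E_n/(n\xi^n)$, with
$$E_n=(1-i\tau)(\sigma-\tfrac12)^n-(-\tfrac12)^n+i\tau(\xi_+^n+\xi_-^n).$$
Since $i\tau=-2\sigma/(2-\sigma)$, we find
$$E_1=0,\quad E_2=-\tfrac12\sigma^2,\quad E_3=\tfrac\sigma4(5-2\sigma-3\sigma^2),\quad E_4=\tfrac\sigma8(-4+16\sigma-6\sigma^2-7\sigma^3).$$
The terms $n=2,3$ add up to $-\frac\sigma{12\xi^3}\big(\frac32(1+\lambda)u+2-\frac\sigma2-3\sigma^2\big)$. In units of $\theta/|\xi|^3$, they contribute at most $|u|/4+0.193$, and the term $n=4$ contributes at most $0.071$. The other terms contribute at most $0.059$, because $|E_n|\le\tau(n\,0.55^{n-1}+0.55^n+2\cdot0.94^n)$. Finally, $|u|\le1+\tau|\xi|$. □

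At the critical value,
$$u_1=\frac{2\bar\lambda(2-\lambda)^2}{1+\lambda},\qquad1-\frac1{u_1}=\frac{\sigma(8-\lambda)}{2(2-\lambda)^2},\qquad|\xi_1|\ge3.5 .$$
Inserting these values in (8), we get, for $\theta\le0.32$,
$$\tfrac\pi2\theta-0.24\,\theta^2\le y_1\le\tfrac\pi2\theta,\qquad1.2\,\theta\le t_1\le1.26\,\theta,\qquad\vartheta_1\ge3.3\,\theta,\qquad1+2\theta^2\le|u_1|\le1.22 .\tag{9}$$
We continue $\vartheta_j$ and $t_j$ along the orbit as real numbers, so that $t_{j+1}=t_j+\theta-\operatorname{Im}e_j$.

**Lemma 7.** *Set $\delta=4.34-4.2\,\theta$, and let $k$ be the first index with $t_k\ge2\pi-\delta\theta$. Then $|\xi_j|\ge3$ and $|u_j|>1$ for $j<k$, and $\sum_{j\le k-3}|e_j|\le0.099\,\theta$.*

**Proof.** We argue by induction. Assume that $t_i<2\pi-\delta\theta$ for $i\le j$, that $|\xi_i|\ge3$ for $i<j$, and that $\sum_{i<j}|e_i|\le0.16\,\theta$. We show that $|\xi_j|\ge3$ and $\sum_{i\le j-2}|e_i|\le0.099\,\theta$. By Lemma 6, this closes the induction.

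The quantity $U=|1-\sigma x|^2$ satisfies
$$U'-1=\Big(1-\frac U{|x|^2}\Big)(U-1)+\frac U{|x|^2}\,s^2|x-1|^2 .$$
For $|\xi|\ge3$, this is a convex combination, and $s^2|x-1|^2\ge U_1-1$. Hence $|u_i|\ge|u_1|$ for $i\le j$. By (9), we also have $(1.41-0.24\,\theta)\theta\le y_i\le1.74\,\theta$.

At each step, $\vartheta$ increases by an amount between $0.6\,\theta$ and $1.4\,\theta$. If $\vartheta_i\in[2\pi,2\pi+1.4\,\theta]$, then (8) gives $\log|u_i|\le3.4\,\theta$, hence $|\xi_i/u_i|\le3.7$ and $t_i\ge2\pi-2.4\,\theta$. This is excluded, so $\vartheta_j<2\pi$.

*The first half turn.* Let $i\ge2$ and $\vartheta_i\le\pi$. Then $|\xi_i/u_i|\ge\sin(3.3\,\theta)/\tau\ge2.69$, so (8) gives $\vartheta_i\ge(i+2)\theta$. Hence
$$\tau|\xi_i|\ge2\sqrt{|u_i|}\,\sin(K\theta/2)\qquad\text{and}\qquad K\theta\le\pi,\tag{10}$$
with $K=i+2$. In particular, $|\xi_i|\ge3$.

*The second half turn.* Let $\varphi=2\pi-\vartheta_i\in(0,\pi)$ and $\Lambda=\log|u_i|$. By (8) and the law of sines,
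$$\Lambda\ge y_i+\frac{\sin\varphi}{|\xi_i|}\ge1.33\,\theta,\qquad\tau^2|\xi_i|^2\ge e^\Lambda\big(\Lambda^2+4\sin^2\tfrac\varphi2\big).$$
Suppose that $|\xi_i|\le3$, so that $\varphi<\pi/2$. Set $\varphi_0=(2.2-2.4\,\theta)\theta$. Then $y_i+\frac13\sin\varphi_0\ge(2.11-\theta)\theta$. Since
$$e^{(2.11-\theta)\theta}\big((2.11-\theta)^2+0.98(2.2-2.4\,\theta)^2\big)>9.19>9\tau^2/\theta^2,$$
we must have $\varphi<\varphi_0$. As $\varphi-\frac\tau3\sin\varphi$ is increasing, (8) yields
$$2\pi-t_i\le\varphi_0+\tau(1.018+\log3-1.79\,\theta)<\delta\theta .$$
This is excluded, so $|\xi_i|\ge3$.

Now let $i=j-m$ with $m\ge2$, still in the second half turn. Then (10) holds with $K=3+0.72(m-2)$. Otherwise, we would have $\varphi\le K\theta$ and $|\xi_i/u_i|\le Ke^{-0.66\theta}$. By (8) and Lemma 6, this would give
$$\delta+0.969\,m\le(2\pi-t_i)/\theta\le K+1.0087\,(1.018+\log K-0.66\,\theta),$$
which is false.

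*Summation.* Suppose that (10) holds and that $|u_i|\ge\rho$, with $1\le\rho\le1.69$. Lemma 6 then gives
$$|e_i|/\theta\le\frac{0.591}\rho\Big(\frac\theta{2\sin(K\theta/2)}\Big)^3 .$$
We take $\rho=1+2\theta^2$ in the first half turn and $\rho=e^{1.33\theta}$ in the second. Also, $|e_1|\le0.0147\,\theta$. Use $\sin^{-3}z\le z^{-3}+1/(2z)+0.27z$ on $(0,\pi/2]$ and compare sums with integrals. We find that $\sum_{i\le j-2}|e_i|/\theta$ is at most
$$0.0147+0.591\left[\frac{0.0401+\frac{\theta^2}8\log\frac2\theta}{1+2\theta^2}+\frac{0.098+\frac{\theta^2}{5.76}\log\frac{2.6}\theta}{e^{1.33\theta}}\right]<0.099 .\qquad\square$$

It follows that $2\pi-t_k\ge1.9\,\theta$ and $k<q_1$.

### 7.2. Paths that must leave the domain.

Near $z=0$, the point $z$ is a conformal function of $(y,t)\in\mathbb R\times\mathbb R/2\pi\mathbb Z$. Continue this function along the lines $t=\text{const}$, in the direction of decreasing $y$.

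The periods of $d\mathcal L$ have imaginary parts in $2\pi\mathbb Z$, so $t$ is globally defined modulo $2\pi$. The only zero of $d\mathcal L$ is $\xi=-1$, where $t=0$. By (9), we have $y<y_1$ at this zero and on the circle $|u|=1/\cos(\theta/2)$. We thus get an injective conformal chart, with values in $\widehat{\mathbb C}$, defined on $\{t\ne0\}\cup\{y\ge y_1\}$. The point $z=\infty$, that is $\xi=1/2$, has $y<y_1$ and $t\in(-\theta,0)$.

Along a line $t=\text{const}$, we have
$$\frac{d\log u}{dy}=\frac\xi{\xi+1},\qquad\frac{d\log\xi}{dy}=\frac u{u-1+i\tau}.$$
Both have positive real part when $|u|>1$ and $|\xi|\ge3$. So for $j<k$, the ray $\gamma_j=\{t=t_j,\ y\ge y_j\}$ joins $0$ to $v_j$ within $|\xi|\ge3$.

By Lemma 6, $P(\gamma_j)$ lies in the strip $|t-t_{j+1}|\le0.061\,\theta$. It is therefore homotopic to $\gamma_{j+1}$ in $\mathbb C\setminus\{v_1,\dots,v_j\}$. By induction, for $j\le k$, the lift of $\gamma_j$ by $P^{j-1}$ which starts at $0$ ends at $v_1$.

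Let $W=P^N(S)$, so that $\operatorname{rad}W=R$. Since $P^{N-j+1}(S)$ omits $v_1$, we conclude:

$(\ast)$ *For $j\le k$, the domain $W$ contains no path homotopic to $\gamma_j$ in $\mathbb C\setminus\{v_1,\dots,v_{j-1}\}$.*

### 7.3. A length-area estimate.

Set $y_+=\max_{j\le k}y_j$ and $y_-=\min_{j\le k}y_j$. Solving the alternating recursion, choose numbers $h_j$ such that
$$h_j+h_{j+1}=t_{j+1}-t_j,\qquad|h_j-\tfrac\theta2|\le\tfrac12\sum_{i<k}|\operatorname{Im}e_i|\le0.08\,\theta .$$
Let $\bar h=\max h_j$. The adjacent intervals $I_j=[t_j-h_j,t_j+h_j]$ fill an interval $[g_1,2\pi-g_2]$. We have $g_1+g_2\le1.094$.

Let $\varphi_1$ be the piecewise linear function which rises from $0$ to $g_1/2$ on $[0,g_1]$, is constant on $[g_1,t_1]$, falls to $0$ on $[t_1,t_1+g_1]$, and vanishes afterwards. Define $\varphi_2$ symmetrically at the other end, using $g_2$ and $t_k$. Set $H_i=2g_i/3$.

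In $\{y\le y_+\}$, consider the level arcs of
$$\Psi_0=(h_j-|t-t_j|)\,e^{-\sqrt3\,(y_j-y)^+/h_j}\quad(t\in I_j),\qquad\Psi_i=\varphi_i(t)\,e^{-(y_--y)^+/H_i}\quad(i=1,2),$$
where $(\cdot)^+$ is the positive part. Give them the transverse measures $|d\Psi_i|$. Prolong both ends of each arc to $y=+\infty$ along the level curves of
$$\Psi=t-\varphi_1(t)e^{-(y-y_+)/H_1}+\varphi_2(t)e^{-(y-y_+)/H_2}.$$
On $y=y_+$, we have $|d\Psi|=\sum_{i=0}^2|d\Psi_i|$. We thus obtain a family of Jordan curves through $z=0$, of total measure $\pi$.

Each curve has, on each of its two sides, a path of the kind excluded by $(\ast)$. To see this, go vertically from a suitable $v_j$ to the level $y_+$, and then follow a level curve of $\Psi$. Since $W$ is simply connected, every curve leaves $W$.

The Green function of $W$ is $y+\log(R/\tau)+o(1)$ as $y\to+\infty$. Integrate its variation along the curves and apply the Cauchy–Schwarz inequality. As $M\to\infty$,
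$$2\pi\Big(M+\log\frac R\tau\Big)\le\int_{y_+<y<M}|\nabla\Psi|^2+\int_{y<y_+}\max_\pm|\nabla\Psi_0\pm\nabla(\Psi_1+\Psi_2)|^2+o(1).$$
The right side is the sum of $2\pi(M-y_+)$ and of the following terms. In the last three, which occur once for each end, $(g,h)$ is $(g_1,h_1)$ or $(g_2,h_k)$.

- The energy of $\Psi_0$ is $\sum_j2h_j(y_+-y_j+h_j/\sqrt3)$.
- The energy due to $\varphi_i$, above and below $y_+$, is $\frac g2(y_+-y_-)+\frac7{12}g^2+\frac38gh$.
- The cross term in $\partial_t$ is at most $g(y_+-y_-+\bar h/\sqrt3)$.
- The cross term in $\partial_y$ is at most $\frac3g\int\Psi_0(y_+,t)\varphi_i(t)\,dt\le\frac34h^2+\frac38g\bar h+\frac3{16}\bar h^2$.

For the last bound, note that the integral of $\Psi_0(y_+,\cdot)$ over an interval of length $x$ with an endpoint at some $t_j$ is at most $\bar hx/2+\bar h^2/8$.

Now bound each $y_1-y_j$ by $\sum_{i<j}|\operatorname{Re}e_i|$, and $y_+-y_-$ by $\sum_{i<k}|\operatorname{Re}e_i|$. We obtain
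$$\log\frac R\tau\le-y_1+\frac\theta{\sqrt{12}}+\sum_{i<k}\Big(A_i|\operatorname{Re}e_i|+\frac{|\operatorname{Im}e_i|}{\sqrt{12}}\Big)+\frac1{2\pi}\sum_{\text{ends}}\Big(\frac{7g^2}{12}+\frac{3g(h+\bar h)}8+\frac{3h^2}4+\frac{3\bar h^2}{16}\Big),$$
where $2\pi A_i=\sum_{j>i}2h_j+\frac32(g_1+g_2)$.

We have $A_i\le1.088$ for all $i$, and $A_i\le0.38$ for the last two indices. By Lemmas 6 and 7, the first sum is at most
$$(1.126\cdot0.099+0.478\cdot0.061)\,\theta<0.141\,\theta .$$
In the second sum, $g_1+h_1\le1.26\,\theta$ and $g_2+h_k\le\delta\theta$. The worst case is $h=0.42\,\theta$ and $\bar h=0.58\,\theta$. So the last term is at most
$$\frac{\theta^2}{2\pi}\Big(1.12+\tfrac7{12}(\delta-0.42)^2+\tfrac38(\delta-0.42)\Big)\le0.304\,\theta .$$
Finally, $\log(\tau/\theta)\le0.085\,\theta^2$. With (9), we conclude that
$$\log\frac R\theta\le\Big(-\frac\pi2+0.325\,\theta+0.289+0.141+0.304\Big)\theta\le-0.73\,\theta<-4.5\,\alpha .$$
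This completes the proof of Proposition 4. ∎

## Appendix. Arithmetic conventions.

For $0<\alpha<1/2$, write $1/\alpha_{n-1}=b_n+\epsilon_n\alpha_n$, with $b_n\ge2$ an integer and $\epsilon_n=\pm1$. Set $q_0=1$, $q_1=b_1$ and $q_{n+1}=b_{n+1}q_n+\epsilon_nq_{n-1}$. The sequence $q_n$ is increasing, and $q_n\alpha$ is at distance $\beta_n$ from an integer prime to $q_n$. Moreover, $q_n\beta_{n-1}+\epsilon_nq_{n-1}\beta_n=1$. Hence
$$q_n\beta_{n-1}\Big(1-\frac1{a_n}\Big)\le1,\qquad q_n\beta_n\le\frac1{a_n-1},\qquad q_{n+1}\ge\Big(a_n-\frac32\Big)q_n .$$

**Lemma 8.** *On Bruno numbers, $\Phi\le\widetilde\Phi$ and $B<\Phi+2.92$.*

**Proof.** For $0<x<1/2$, the relation $\Phi(x)=\log(1/x)+x\Phi(1/x)$ gives
$$\Phi(1-x)=\Phi(x)-x\log\frac{1-x}x\le\Phi(x).$$
Hence $(\Phi-\widetilde\Phi)(\alpha)\le\alpha_0\,(\Phi-\widetilde\Phi)(\alpha_1)$. Since $\Phi-\widetilde\Phi$ is bounded [MMY], iterating this inequality gives $\Phi\le\widetilde\Phi$.

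Let $x_n$ be the sequence defining $\Phi$, and set $\rho=Q_{n-1}/Q_n$, with $Q_{-1}=0$. Then
$$x_0\cdots x_{n-1}=\frac1{Q_n(1+\rho x_n)},\qquad Q_{n+1}\le\frac{Q_n(1+\rho x_n)}{x_n}.$$
So the $n$-th term of $B-\Phi$ is at most
$$\frac1{Q_n}\Big(\log Q_n+\log(1+\rho x_n)+\frac{\rho x_n}{1+\rho x_n}\log\frac1{x_n}\Big)\le\frac{\log2Q_n}{Q_n}.$$
If $\{\alpha\}<1/2$, the term $n=0$ is negative and $Q_n\ge F_n$ for $n\ge1$, where $(F_n)_{n\ge1}=(2,3,5,8,\dots)$. Thus $B-\Phi\le\sum_{n\ge1}\log(2F_n)/F_n<2.92$.

If $\{\alpha\}=1-x$ with $x<1/2$, then $B(\alpha)=B(x)$ by [BC1, Appendix], and $B-\Phi$ increases by $x\log\frac{1-x}x$. For $x>1/3$, this is absorbed by the term $n=0$ for $x$, which equals $\log2x$. For $x<1/3$, the increase is less than $0.28$, while $Q_n\ge F_{n+1}$ lowers the sum by $\log2$. □
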